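# A short proof of the resilience of hidden Markov models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozdoba and Mannor showed that a maximum likelihood hidden Markov model (HMM) approximately recovers the second moment of data drawn from $k$ sources that switch arbitrarily but rarely. Their proof rests on large deviations for Markov types. We give a short elementary proof from one observation: whatever it has seen, an HMM predicts the next symbol by a point of one fixed polytope. If a source is far from that polytope, the HMM loses likelihood whenever that source is active. The proof treats all HMMs at once, needs no lower bound on their parameters, and controls the sources themselves.

## 1. The theorem

### Setting

Logarithms are natural, $h$ denotes entropy, and $\|v\|=\frac12\sum_a|v(a)|$ is the total variation norm. Pinsker's inequality states that $\mathrm{KL}(\mu\,\|\,q)\ge 2\|\mu-q\|^2$ for probability vectors $\mu,q$.

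Let $\mu_1,\dots,\mu_k$ be distributions on a finite alphabet $\mathbb X$. The sample $X=(X_0,\dots,X_n)$ has length $N=n+1\ge2$ and independent coordinates $X_t\sim\mu_{\kappa(t)}$. Write $P$ for its law and $w_j$ for the fraction of times at which $\kappa(t)=j$. In an *interval model*, the deterministic sequence $\kappa$ is constant on consecutive intervals of length at least $m>2$; the sample may end inside an interval. The second moment of the data is
$$M=\frac1n\sum_{t=1}^n\mu_{\kappa(t-1)}\otimes\mu_{\kappa(t)}.$$

A $k$-state HMM $H$ consists of an initial law $\pi$, a transition matrix $p$ and emission laws $\nu_1,\dots,\nu_k$. Its likelihood and normalised log-likelihood are
$$Q_H(x)=\sum_{s_0,\dots,s_n}\pi(s_0)\prod_{t=1}^np_{s_{t-1}s_t}\prod_{t=0}^n\nu_{s_t}(x_t),\qquad L(H)=\frac1N\ln Q_H(X).$$
Let $q_i=\sum_jp_{ij}\nu_j$ be the law of the next symbol given the current state $i$. For a distribution $\phi$ on $\mathbb X\times\{1,\dots,k\}$, the *generalised second moment* is $M_{\phi,H}(a,b)=\sum_i\phi(a,i)q_i(b)$. Following [1], put
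$$D(H)=\inf_\phi\|M-M_{\phi,H}\|-\frac3m,$$
where the $\mathbb X$-marginal of $\phi$ must lie within $3/m$ of the first marginal of $M$.

Let $\mathcal H_\delta$ be the class of HMMs whose transition and emission probabilities are all at least $\delta$. Let $H_0$ have emissions $\mu_j$, uniform initial law, and transitions $p_{ii}=1-1/m$ and $p_{ij}=1/((k-1)m)$ for $j\ne i$. If $k=1$, take $p_{11}=1$.

### Known results

Kozdoba and Mannor [1, Theorems 3.3 and 3.4, Corollary 3.5] give the following statements. In them, $\varepsilon\to0$ as $N_{\min}=N\min_jw_j\to\infty$, uniformly over the arrangement of the intervals.

**(A)** Fix transitions and emissions with $D(H)\ge0$. With probability at least $1-\varepsilon$, for every initial law,
$$L(H)\le-D(H)^2-\sum_jw_jh(\mu_j)+\varepsilon.$$

**(B) Main theorem.** Suppose $H_0\in\mathcal H_\delta$. With probability at least $1-\varepsilon$, a maximum likelihood estimator $\hat H$ in $\mathcal H_\delta$ satisfies
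$$D(\hat H)\le\sqrt{\ln(3km)/m}.$$

**(C)** Along an infinite sample, $\limsup_N D(\hat H_N)$ obeys the same bound almost surely.

The paper [1] uses base-2 logarithms; the versions above imply the base-2 versions. Its text has two inconsistencies that affect these statements. We resolve each in the way its own proof requires.

1. It defines total variation without the factor $\frac12$, but uses Pinsker's inequality with the constant that needs this factor. We include the factor, since (A) is false without it.
2. It assumes $H_0\in\mathcal H_\delta$, but writes the resulting condition on transitions as $\delta\le1/m$ instead of $\delta\le1/((k-1)m)$. We keep the assumption $H_0\in\mathcal H_\delta$, since (B) is false under the weaker condition.

Section 4 gives both counterexamples and states what we obtain in the unhalved norm.

The proof in [1] is the only one I know. It establishes concentration of empirical pair frequencies and lifts the HMM to a Markov chain on state–symbol pairs. It applies the Markov-type large deviation theorem of Csiszár, Cover and Choi [2] to that chain and projects back by data processing. It then counts typical sequences to pass from the probability of a set to that of one sample, and finishes with a Lipschitz net in $\mathcal H_\delta$.

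General results on misspecified likelihoods include [3] for ergodic data and [4] for mixing data. The closest is the oracle inequality of [5] for non-stationary data, which rests on a concentration inequality for suprema of normalised martingales. We use none of these.

## 2. What is new

Define
$$C_H=\operatorname{conv}\{q_1,\dots,q_k\},\qquad \rho_t(H)=\min_{q\in C_H}\|\mu_{\kappa(t)}-q\|,\qquad R(H)=\frac1n\sum_{t=1}^n\rho_t(H)^2.$$
The new step is to work with $R$ in place of second moments. Let $d=k+k^2+k|\mathbb X|$ be the number of entries of an HMM, and set
$$\beta_N=(N+1)^de^{-N^{1/3}},\qquad \eta_N=3N^{-1/3}+\frac{10d+2}{N}.$$

**Theorem 1.** Every $k$-state HMM satisfies
$$D(H)+\frac3m\le\sqrt{R(H)}.\tag{1}$$
With probability at least $1-\beta_N$, all $k$-state HMMs simultaneously satisfy
$$\frac1N\ln\frac{Q_H(X)}{P(X)}\le-2R(H)+\eta_N.\tag{2}$$
On the same event, every $H$ with $Q_H(X)\ge Q_{H_0}(X)$ satisfies
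$$R(H)\le\frac{\ln(ekm)}{2m}+\frac{\eta_N}2+\frac{\ln k}{2N}.\tag{3}$$

This implies (A), (B) and (C), and strengthens them in three ways.

- The errors are explicit. They involve neither $\delta$ nor $N_{\min}$.
- The term $D^2$ in (A) improves to $2D^2$, which is optimal.
- Since $C_H\subseteq\operatorname{conv}\{\nu_j\}$, inequality (3) puts every frequently used source near the convex hull of the fitted emissions. No rank assumption is needed.

The proof keeps three ingredients of [1]: the comparator $H_0$, Pinsker's inequality and a union bound. It needs no types, typical sets, lifted chain, empirical moments or large deviation theorem.

The individual tools are classical. Fractional moments of likelihood ratios, combined with a union bound, are standard in density estimation [6, 7]. Inequality (4) below is Gilardoni's [8]; see also [9, Theorems 30 and 31]. Step 4 is the single-path argument of [1], which is also the Fixed Share bound [10, 11]. We prove each of these where it is used.

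## 3. Proof

### Step 1. The polytope controls the second moment

Let $c_t=\sum_i\alpha_t(i)q_i$ be a point of $C_H$ nearest to $\mu_{\kappa(t)}$, where $\alpha_t$ is a probability vector. Take
$$\phi(a,i)=\frac1n\sum_{t=1}^n\mu_{\kappa(t-1)}(a)\,\alpha_t(i).$$
Its $\mathbb X$-marginal is exactly the first marginal of $M$, and $M_{\phi,H}=\frac1n\sum_t\mu_{\kappa(t-1)}\otimes c_t$. Hence
$$\|M-M_{\phi,H}\|\le\frac1n\sum_{t=1}^n\rho_t(H)\le\sqrt{R(H)}.$$
This proves (1).

### Step 2. One HMM loses likelihood at every step

For distributions $\mu,q$ and $0<\lambda<1$,
$$Z:=\sum_a\mu(a)^{1-\lambda}q(a)^\lambda\le \exp\bigl(-2\lambda(1-\lambda)\|\mu-q\|^2\bigr).\tag{4}$$
To see this, assume $Z>0$ and put $\tau=\mu^{1-\lambda}q^\lambda/Z$, $x=\|\tau-\mu\|$ and $y=\|\tau-q\|$. By Pinsker's inequality,
$$-\ln Z=(1-\lambda)\mathrm{KL}(\tau\|\mu)+\lambda\,\mathrm{KL}(\tau\|q)\ge2(1-\lambda)x^2+2\lambda y^2\ge2\lambda(1-\lambda)(x+y)^2.$$
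The last inequality is $((1-\lambda)x-\lambda y)^2\ge0$. Since $x+y\ge\|\mu-q\|$, (4) follows.

Now fix $H$ and factor the likelihood ratio:
$$\frac{Q_H(X)}{P(X)}=\prod_{t=0}^n\frac{Q_H(X_t\mid X_{<t})}{\mu_{\kappa(t)}(X_t)}.$$
For $t\ge1$, conditioning on the hidden state $S_{t-1}$ gives the key fact:
$$Q_H(\,\cdot\mid x_{<t})=\sum_iQ_H(S_{t-1}=i\mid x_{<t})\,q_i\ \in\ C_H.$$
(After a past of $Q_H$-probability zero, use any point of $C_H$.)

Under $P$, the symbol $X_t$ has law $\mu_{\kappa(t)}$ whatever the past. So by (4), the $\lambda$-th power of the $t$-th factor has conditional mean at most $\exp(-2\lambda(1-\lambda)\rho_t(H)^2)$. For $t=0$ the mean is at most $1$. Taking conditional expectations successively gives
$$\mathbb E\,e^{\lambda F(H)}\le1,\qquad\text{where}\quad F(H)=\ln\frac{Q_H(X)}{P(X)}+2(1-\lambda)\,nR(H).\tag{5}$$

### Step 3. Rounding up handles all HMMs

Round every entry of $H$ up to a multiple of $1/N$, and renormalise each probability vector. The resulting HMM $H'$ belongs to a fixed set of at most $(N+1)^d$ HMMs. Each normalising sum is at most $\theta=1+d/N$, so each entry of $H$ is at most $\theta$ times the corresponding entry of $H'$. This has two consequences.

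- Each term of the likelihood has $2N$ factors, so $Q_H\le\theta^{2N}Q_{H'}\le e^{2d}Q_{H'}$.
- We have $q_i'\ge\theta^{-2}q_i$, so $\|q_i-q_i'\|\le1-\theta^{-2}\le2d/N$. Thus $\rho_t(H)\le\rho_t(H')+2d/N$. Both distances are at most $1$, so $nR(H)\le nR(H')+4d$.

Therefore $F(H)\le F(H')+10d$. By (5), Markov's inequality and a union bound over $H'$,
$$\Pr\bigl(F(H)>u+10d\text{ for some }H\bigr)\le(N+1)^de^{-\lambda u}.$$
Take $\lambda=N^{-1/3}$ and $u=N^{2/3}$. Since $R\le1$, we have $2(1-\lambda)nR\ge2NR-2N^{2/3}-2$. This proves (2).

### Step 4. The comparator loses little

The sequence $\kappa(0),\dots,\kappa(n)$ switches $s\le n/m$ times. Keep only this hidden path in $Q_{H_0}$. Its emission factors multiply to $P(X)$, so
$$\frac{Q_{H_0}(X)}{P(X)}\ge\frac1k\Bigl(1-\frac1m\Bigr)^{n-s}(km)^{-s}\ge\frac1k\,(ekm)^{-n/m}.\tag{6}$$
The second inequality holds because the middle expression decreases in $s$ and $(1-1/m)^{m-1}\ge1/e$. Combining (6) with (2) gives (3). ∎

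### Deduction of (A), (B) and (C)

Let $\sigma^2=\max_j\operatorname{Var}_{a\sim\mu_j}\ln\mu_j(a)$. By Chebyshev's inequality,
$$\frac1N\ln P(X)\le-\sum_jw_jh(\mu_j)+N^{-1/3}$$
except with probability at most $\sigma^2N^{-1/3}$. Add this to (2) and use (1). With probability at least $1-\beta_N-\sigma^2N^{-1/3}$, every $H$ with $D(H)\ge0$ satisfies
$$L(H)\le-2D(H)^2-\sum_jw_jh(\mu_j)+\eta_N+N^{-1/3}.\tag{7}$$
This gives (A).

A maximum likelihood estimator over any class containing $H_0$ satisfies the hypothesis of (3). The right side of (3) is below $\ln(3km)/m$ once $N$ exceeds a fixed polynomial in $k$, $|\mathbb X|$ and $m$. With (1), this gives (B).

Since $\sum_N\beta_N<\infty$, the Borel–Cantelli lemma gives (C), both for $\mathcal H_\delta$ and for the class of all $k$-state HMMs.

Our errors $\varepsilon(N)$ can be written in terms of $N_{\min}\le N$ by taking $\sup_{N'\ge N_{\min}}\varepsilon(N')$. It also does not matter whether the estimator's initial law is optimised, stationary or prescribed. The uniform law is stationary for $H_0$. For a prescribed $\pi$, relabel the states of $H_0$ so that the path in (6) starts in a state of mass at least $1/k$.

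This completes the proof. The rest of the paper concerns only the two inconsistencies noted in Section 1.

## 4. The printed constants

Let $D_1$ be defined like $D$, with the unhalved $\ell^1$ norm in place of $\|\cdot\|$.

**Statement (A) is false for $D_1$, and the constant in (7) is optimal.** Take $k=1$, $\mu=(\frac12,\frac12)$ and $\nu=(\frac12+a,\frac12-a)$. Then $M=\mu\otimes\mu$ and $M_{\phi,H}=\phi\otimes\nu$. Comparing second marginals shows that $\phi=\mu$ is optimal, so $D=a-3/m$ and $D_1=2a-3/m$. By the law of large numbers,
$$L(H)+h(\mu)\to\tfrac12\ln(1-4a^2).$$
For $a=\frac14$ and $m=100$, the loss is less than $0.21$ in either bits or nats, whereas $D_1^2>0.22$. Letting $m\to\infty$ and then $a\to0$ shows that the constant $2$ in (7) cannot be increased.

**Statement (B) is false under $\delta\le1/m$, in either norm.** Take $k=m$ even, $\delta=1/m$ and $\mathbb X=\{0,1\}$. Let half the sources be $(1-\delta,\delta)$ and half $(\delta,1-\delta)$, visited cyclically for $m$ steps each. Every $H\in\mathcal H_\delta$ has $p_{ij}=1/k$, so every $M_{\phi,H}$ is a product measure. For large $N$, however, $M$ is within $O(1/m)$ of the uniform law on $\{00,11\}$. That law has positive distance from the closed set of product measures. Hence $D(\hat H)$ and $D_1(\hat H)$ stay bounded away from zero as $m\to\infty$, while the claimed bound tends to zero.

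**What holds for $D_1$.** The $\phi$ of Step 1 has exactly the required marginal, so $D_1+3/m\le2\sqrt R$. Thus (A) holds with $D_1^2/2$, which is optimal by the first example, and (3) gives
$$D_1(\hat H)\le\sqrt{2\ln(ekm)/m}<1.18\sqrt{\log_2(3km)/m}$$
for large $N$, with probability at least $1-\beta_N$. The same factor $\sqrt{2\ln2}<1.18$ enters the argument of [1] once its Pinsker constant is corrected.

The appendix removes this factor for integers $m\ge10k^2$. I do not prove that it can be removed for all smaller $m$, and the argument of [1] does not establish this either.

## Appendix. Removing the logarithm of $m$

This complement is not used above. For fixed $k$ it improves the order of (B) in either norm.

**Theorem 2.** Fix $k\ge2$, an integer $m\ge4$, and $\delta>0$ with $H_0\in\mathcal H_\delta$. With probability tending to $1$ as $N\to\infty$, uniformly over interval models, every maximum likelihood estimator in $\mathcal H_\delta$ satisfies
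$$D_1(\hat H)\le2\sqrt{\frac{\ln(ek)}{m-3}}.$$

If $m\ge10k^2$, then $4m/(m-3)\le160/37<3/\ln2$ and $(ek)^3\le3km$. The bound is then at most $\sqrt{\log_2(3km)/m}$. For $k=1$ we have $Q_{H_0}=P$, and (2) already gives $R(\hat H)\le\eta_N/2$.

**Proof.** Terms $o(1)$ tend to zero in probability, uniformly in $\kappa$ and in $H\in\mathcal H_\delta$.

*Windows.* Append $m$ copies of $\kappa(n)$ to $\kappa(0),\dots,\kappa(n)$, repeat the result periodically, and shift it uniformly at random. This gives a stationary sequence $(J_r)$ whose runs have length at least $m$. Given $J$, draw $Y_r\sim\mu_{J_r}$ independently, and let $W$ be the law of $Y=(Y_1,\dots,Y_m)$.

Put $B_t=(X_{t+1},\dots,X_{t+m})$ for $1\le t\le n-m$. The empirical law of $(\kappa(t),B_t,\kappa(t+m))$ is within $o(1)$ of the law of $(J_0,Y,J_m)$, because each frequency has bias and variance $O(m/N)$.

Let $g_H(i,y,j)\in[\delta^{2m},1]$ be the probability that $H$, currently in state $i$, next emits $y\in\mathbb X^m$ and ends in state $j$. Then $G_H(y)=\frac1k\sum_{i,j}g_H(i,y,j)$ is a distribution on $\mathbb X^m$. For $t$ in one residue class modulo $m$, the blocks $B_t$ tile all but at most $2m$ symbols of the sample. So for some $c=c(k,m,\delta)>0$,
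$$c\prod_tg_H(\kappa(t),B_t,\kappa(t+m))\le Q_H(X)\le\prod_tkG_H(B_t).$$
The lower bound keeps only hidden paths that agree with $\kappa$ at block boundaries. The upper bound holds because the conditional probability of $B_t$ given the past is at most $kG_H(B_t)$. Take logarithms and sum over the residue classes:
$$\mathbb E\ln g_H(J_0,Y,J_m)-o(1)\le mL(H)\le\ln k+\mathbb E\ln G_H(Y)+o(1).\tag{8}$$
Here and below, $\mathbb E$ averages over $(J,Y)$ only.

*A better comparator.* Let $H_1$ have emissions $\mu_j$, any initial law, and
$$p_{ij}=\max\{\delta,\Pr(J_1=j\mid J_0=i)\}\qquad(j\ne i),$$
with $p_{ij}=\delta$ if $i$ never occurs. Both $(k-1)\delta$ and $\Pr(J_1\ne i\mid J_0=i)$ are at most $1/m$. Hence $p_{ii}\ge1-2/m\ge\delta$, and $H_1\in\mathcal H_\delta$.

The path $J_0,\dots,J_m$ switches at most once. By stationarity, a given path with one switch $i\to j$ has probability at most $p_{ij}$ conditionally on $J_0=i$. Comparing path by path, including the constant path, gives
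$$g_{H_1}(i,y,j)\ge(1-2/m)^m\Pr(Y=y,J_m=j\mid J_0=i).$$
Since $h(Y,J_m\mid J_0)\le h(W)+\ln k$, the lower bound in (8) yields
$$mL(H_1)\ge-\frac{2m}{m-2}-h(W)-\ln k-o(1).$$
Now use $L(\hat H)\ge L(H_1)$ and the upper bound in (8). With $G=G_{\hat H}$,
$$\mathrm{KL}(W\|G)\le2\ln k+\frac{2m}{m-2}+o(1).$$

*Second moments.* As in Step 2, $G(\cdot\mid Y_{<r})=\sum_i\alpha_r(i)q_i$, where the $q_i$ belong to $\hat H$ and the probability vector $\alpha_r$ depends on $Y_{<r}$. Put
$$\phi(a,i)=\frac1{m-1}\sum_{r=2}^m\mathbb E\bigl[\mathbf 1\{Y_{r-1}=a\}\,\alpha_r(i)\bigr].$$
Let $M'$ be the common law of the pairs $(Y_{r-1},Y_r)$. Convexity, Pinsker's inequality and the chain rule for relative entropy give
$$\|M'-M_{\phi,\hat H}\|^2\le\frac1{m-1}\sum_{r=2}^m\mathbb E\,\|W(\cdot\mid Y_{<r})-G(\cdot\mid Y_{<r})\|^2\le\frac{\mathrm{KL}(W\|G)}{2(m-1)}.$$
We have $\|M'-M\|=O(m/N)$, and the $\mathbb X$-marginal of $\phi$ is the first marginal of $M'$. So $\phi$ is admissible for large $N$. Finally, the strict inequality
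$$\frac{\ln k}{m-1}+\frac m{(m-1)(m-2)}<\frac{\ln(ek)}{m-3}$$
absorbs the $o(1)$ terms. Doubling the norm gives the claim. ∎
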